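\documentclass[10pt,letterpaper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tor}[1]{\lVert #1\rVert_{\mathbf T}}
\newcommand{\tv}[1]{\lVert #1\rVert_{\mathrm{TV}}}
\DeclareMathOperator{\ID}{ID}
\DeclareMathOperator{\supp}{supp}
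\DeclareMathOperator{\vol}{vol}
\title{The optimal cost of remeshing a L\'evy law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The jumps of a L\'evy process that must be simulated individually are not always the largest ones. We approximate an infinitely divisible law by one whose L\'evy measure consists of $k$ atoms and a remainder of mass at most $k$. We determine, up to absolute factors, the worst-case value of $\log k$ needed for Wasserstein error $\eps$, as a function of $\eps$, the dimension $d$, and the Gaussian variance. Without a Gaussian factor, and with no regularity or nondegeneracy of the jumps, the answer is $\sqrt{\log(2d)\log(1/\eps)}$. On the line the best error is therefore $k^{-\Theta(\log k)}$, which is below every power of $k$ and above every stretched exponential. A single law attains this rate, and no other finite dictionary of L\'evy measures improves it. The same cost is optimal for probabilities of polyhedra, uniformly over all infinitely divisible laws. The proofs are in the appendices.
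\end{abstract}

\section{Introduction}\label{sec:intro}
Take a small $h>0$ and the centered infinitely divisible law whose L\'evy measure is $h^{-2}\delta_h$ plus the uniform probability on $[0,h/4]$. With probability $e^{-1}$ no uniform jump occurs, and the variable lies on a fixed translate of $h\Z$. Replacing the jumps by a Gaussian thus gives a Wasserstein error of order at least $h$, and simulating them one at a time takes about $h^{-2}$ steps. Yet an exact sample needs only two Poisson variables and, on average, one uniform variable. The frequent jumps are counted, and the rare ones, which here are the smallest, are drawn individually.

We show that every L\'evy law is very close to a law that can be sampled in this way, and we determine how close. Say that a L\'evy measure has \emph{cost} at most $k$ if it has mass at most $k$ outside a set of at most $k$ points. Let $K$ be the least cost that guarantees Wasserstein error $\eps\leq1/(10d)$ for all infinitely divisible laws on $\R^d$ with $\int(1\wedge|y|^2)N(\dd y)\leq1$. Every L\'evy measure $N$ meets this normalization after a change of scale. We prove that
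\begin{equation}\label{eq:headline}
 \log K\asymp\sqrt{\log(2d)\,\log(1/\eps)},
\end{equation}
with absolute constants. In fixed dimension the cost is $\eps^{-o(1)}$, so approximation of every polynomial order is possible with no smoothing assumption. For $\eps$ a fixed negative power of $d$, the cost is polynomial in $d$. Theorem~\ref{thm:main} gives the order of $\log K$ for every Gaussian variance $v\in[0,1]$. It describes the whole transition from a cost polylogarithmic in $1/\eps$ at $v=1$ to \eqref{eq:headline} at $v=0$. Theorem~\ref{thm:polyhedra} removes the normalization when the error is measured on polyhedra. The upper and lower bounds have the same origin. After a few jumps are set aside, the others carry a small number of hidden integer coordinates, and the law is sensitive only to the joint moments of these coordinates and of the jump itself.

\paragraph{Related work.}
Our question comes from Autran~\cite{Autran}, who expands the terminal law along perturbations of the jump measure when a Gaussian factor is present. That paper finds the error of local balanced remeshing on a grid, which is quadratic in the spacing for densities. Its constants diverge as $v\downarrow0$, and it shows that worst-case stability has only a cube-root modulus at $v=0$. We optimize over all meshes and allow $v=0$.

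Gaussian replacement of small jumps is studied in \cite{AR,CR}, with Wasserstein bounds in \cite{Fournier,MR}. On the line it has cost $O(\eps^{-2})$. Moment matching gives higher orders for smooth test functions \cite{KOT}, or in total variation when the small jumps provide enough smoothing \cite{Chi}. It also gives sparse covers for sums of bounded integer variables \cite{DP,DKS}. There the number of parameters grows at least linearly with the range of the summands, which here would be a power of $1/\eps$. Sparsifiers of codes and Cayley graphs \cite{KPS} preserve the analogue of the real part of the exponent, with size proportional to $\eps^{-2}$. To our knowledge, all earlier cost bounds that cover every L\'evy measure and every Lipschitz test are powers of $1/\eps$.

Several ingredients are classical. The principle that most of a L\'evy measure has low arithmetic rank when the law is concentrated is due to Arak \cite{AZ,GEZ}. Counting subset sums of dissociated frequencies is standard in additive combinatorics \cite{TV}. The triangle-wave multiplier comes from a proof of Bernstein's inequality \cite{Boas}, and our lower bound adapts the rank bound for cubature formulas \cite{Stroud}.

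\paragraph{Organization.}
Section~\ref{sec:setting} defines the cost, and Section~\ref{sec:main} states its optimal order. Sections~\ref{sec:upper} and~\ref{sec:lower} present the construction and the obstruction. Section~\ref{sec:polyhedra} treats polyhedra. Appendices~\ref{app:upper}--\ref{app:polyhedra} contain the proofs.

\section{L\'evy laws and their cost}\label{sec:setting}
\subsection{Notation}
The constants $c,C>0$, and those implied by $\asymp$ and $\lesssim$, are absolute. We write $|x|$ and $|x|_\infty$ for the Euclidean and maximum norms, $\tor x$ for the distance from $x\in\R$ to $\Z$, and $\N_0=\N\cup\{0\}$. Our Fourier convention is $\widehat\mu(t)=\int e^{2\pi it\cdot x}\mu(\dd x)$. The total variation norm of a signed measure is $\tv\cdot$. For probability measures,
\[
 d_{\mathrm{TV}}(\lambda,\lambda')\coloneqq\sup_A|\lambda(A)-\lambda'(A)|,
 \qquad W_1(\lambda,\lambda')\coloneqq\inf\E|X-X'|,
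\]
where the infimum is over couplings. This definition needs no moments. Neither distance increases under convolution with a common law, and $|\widehat\lambda(t)-\widehat{\lambda'}(t)|\leq2\pi|t|W_1(\lambda,\lambda')$.

An infinitely divisible law with Gaussian covariance $V$ and L\'evy measure $N$ satisfies
\begin{equation}\label{eq:modulus}
 \log|\widehat\lambda(t)|=-2\pi^2t^\top Vt-\int\bigl(1-\cos(2\pi t\cdot y)\bigr)N(\dd y).
\end{equation}
If $\int|y|^2N(\dd y)<\infty$, we denote the centered law with these characteristics by $\ID(V,N)$. Its Fourier transform is $\exp(-2\pi^2t^\top Vt+\Psi_N(t))$, where
\[
 \Psi_N(t)\coloneqq\int\bigl(e^{2\pi it\cdot y}-1-2\pi it\cdot y\bigr)N(\dd y).
\]

\subsection{The approximation problem}
Let $\cS_k$ be the set of infinitely divisible laws on $\R^d$ whose L\'evy measure has cost at most $k$. Their drift and Gaussian covariance are arbitrary. Such a law is sampled with one Gaussian vector, $k+1$ Poisson variables, and on average at most $k$ individual jumps. Truncation, Gaussian replacement, quadrature of the small jumps, and remeshing on a finite grid all produce laws of this form.

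For $v\in[0,1]$, let $\cI_{d,v}$ be the set of infinitely divisible laws on $\R^d$ with
\[
 V\succeq vI_d,\qquad\int(1\wedge|y|^2)N(\dd y)\leq1.
\]
Throughout, $0<\eps\leq1/(10d)$. The \emph{optimal cost} $K(d,v,\eps)$ is the least integer $k\geq2$ such that every $\lambda\in\cI_{d,v}$ admits $\lambda'\in\cS_k$ with $W_1(\lambda,\lambda')\leq\eps$.

\subsection{The exponent}
Put
\[
 L\coloneqq\log\frac1\eps,\qquad H\coloneqq\log\frac1{\max\{v,\eps\}}\in[0,L],\qquad
 \Phi(a,b)\coloneqq a\log\Bigl(1+\frac ba\Bigr)+b\log\Bigl(1+\frac ab\Bigr).
\]
The function $\Phi$ is symmetric, homogeneous of degree one, and increasing in each variable. Hence there is a unique $\kappa=\kappa(d,v,\eps)>0$ with
\begin{equation}\label{eq:kappa}
 \kappa=\Phi\Bigl(\frac L\kappa,\ d\Bigl(1+\frac H\kappa\Bigr)\Bigr).
\end{equation}
The two arguments will be a polynomial degree and a number of variables.

\begin{lemma}[Elementary bounds]\label{lem:kappa}
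For $a,b\in\N$, $\log\binom{a+b}a\leq\Phi(a,b)\leq3\log\binom{a+b}a$. Moreover,
\[
 1\leq\kappa\leq L\leq e^{2\kappa},\qquad d\leq e^\kappa.
\]
\end{lemma}
\begin{proof}
The first inequality follows from the binomial theorem. If $a\leq b$, then $b\log(1+a/b)\leq a\leq2a\log(1+b/a)$ and $\binom{a+b}a\geq(1+b/a)^a$, which gives the second. Since $\Phi(1,2d)\leq1+\log(1+2d)\leq L$, we have $\kappa\leq L$. Then $\kappa\geq\Phi(1,d)\geq\max\{1,\log d\}$. Finally, $\kappa\geq\Phi(L/\kappa,1)\geq\log(L/\kappa)$, so $L\leq\kappa e^\kappa\leq e^{2\kappa}$.
\end{proof}

\section{The optimal cost at every level of smoothing}\label{sec:main}
\begin{theorem}[Sharp dependence on accuracy, dimension, and smoothing]\label{thm:main}
For all $d\in\N$, $v\in[0,1]$, and $0<\eps\leq1/(10d)$,
\[
 e^{c\kappa}\leq K(d,v,\eps)\leq e^{C\kappa}.
\]
For the upper bound, one may keep the Gaussian covariance, keep $N$ outside a Borel subset $S$ of the unit ball, and replace $N|_S$ by a finitely supported measure on $S$ with the same second moments.
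\end{theorem}
\begin{remark*}
If $v\geq\eps^4$, the same approximation also has $d_{\mathrm{TV}}(\lambda,\lambda')\leq\eps$.
\end{remark*}
\paragraph{Proof idea.}
Setting aside jumps of total intensity $e^{Cu}$ leaves about $d(1+H/u)$ relevant coordinates. Each further degree of moment matching in them gains a factor $e^{-u}$, so degree $L/u$ suffices. Equation~\eqref{eq:kappa} balances the intensity against the number of moments. Measures built from digit expansions show that all these moments can matter. See Appendix~\ref{app:main-proof}.

\begin{corollary}[Three regimes]\label{cor:regimes}
The optimal cost satisfies
\[
 \log K(d,v,\eps)\asymp
 \begin{cases}
 \sqrt{L\log(2d)},&v\leq\eps,\\
 \log L+\sqrt{H\log(eL/H)},&d=1,\\
 d\log L,&v=1\text{ and }L\geq d^3.
 \end{cases}
\]
In the second line the square root is zero when $H=0$.
\end{corollary}
\begin{proof}
By homogeneity, $\kappa^2=\Phi(L,d(H+\kappa))$. If $v\leq\eps$, this lies between $L\Phi(1,d)$ and $L\Phi(1,2d)$. If $d=1$, it is comparable to $(H+\kappa)\log(2+L/(H+\kappa))$. Thus $\kappa^2\lesssim H\log(eL/H)$ when $\kappa\leq H$, and $\kappa\lesssim\log L$ otherwise. The reverse bounds follow from $\kappa^2\geq\Phi(L,H)$ and Lemma~\ref{lem:kappa}. If $v=1$, then $0\leq\kappa-d\log(1+L/(d\kappa))\leq d$. This gives $\kappa\lesssim d\log L$, and substituting that bound gives the reverse one when $L\geq d^3$.
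\end{proof}

One could hope to do better with other building blocks than atoms, such as gamma or tempered stable components. Define $K^{\mathrm{bit}}(d,v,\eps)$ as the least integer $k\geq2$ for which some list of at most $2^k$ L\'evy measures has the following property. Every $\lambda\in\cI_{d,v}$ is within $W_1$-distance $\eps$ of an infinitely divisible law whose L\'evy measure is a member of the list plus a positive measure of mass at most $k$. The members of the list are unrestricted.

\begin{theorem}[Arbitrary dictionaries]\label{thm:bits}
In the range of Theorem~\ref{thm:main}, $e^{c\kappa}\leq K^{\mathrm{bit}}(d,v,\eps)\leq e^{C\kappa}$.
\end{theorem}
\paragraph{Proof idea.}
For the upper bound we round the atoms and their weights. For the lower bound we exhibit $2^{2k}$ laws of which no two can share a member of the list. See Appendix~\ref{app:bits}.

\section{Remeshing through resonances}\label{sec:upper}
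All the upper bounds come from the next statement. Its standard Gaussian factor only fixes the resolution. The jumps may be exponentially larger than this resolution.

\begin{theorem}[Remeshing at unit resolution]\label{thm:remesh}
Let $\Lambda\geq1000$ be an integer and $u\coloneqq\log\Lambda$. Let $n\leq\Lambda$ and $u\leq\ell\leq\Lambda$. Let $N$ be a L\'evy measure on $\R^n$, carried by $\prod_{i=1}^n[-R_i,R_i]$, with $1\leq R_i\leq e^\ell$ and $\int|y|^2N(\dd y)\leq e^\ell$. Put
\[
 m\coloneqq2+\Bigl\lceil\frac\ell u\Bigr\rceil,\qquad
 r\coloneqq9n+\Bigl\lfloor\frac1u\sum_{i=1}^n\log R_i\Bigr\rfloor.
\]
There are a Borel set $S\subset\supp N\setminus\{0\}$ and a finitely supported positive measure $N'$ on $S$ such that:
\begin{enumerate}
\item[(i)] $N(S^c)\leq4\Lambda^{35}$, and $N'$ has at most $2\Lambda^3\binom{m+r}m$ atoms;
\item[(ii)] $\int P\dd N'=\int_SP\dd N$ for every $N|_S$-integrable polynomial $P$ of degree at most two;
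\item[(iii)] $d_{\mathrm{TV}}\bigl(\ID(I_n,N|_S),\ID(I_n,N')\bigr)\leq e^{-\ell}$.
\end{enumerate}
\end{theorem}
\paragraph{Proof idea.}
Call a frequency $t$ resonant if the jumps do not make the Fourier transform negligible there. A greedy removal of jumps ensures that $t\cdot y$ is close to an integer for \emph{every} resonant $t$ and \emph{every} remaining jump $y$. The signed fractional parts of $t\cdot y$, as functions of $y$, then span a space of dimension at most $r$. We match their joint moments through degree $m$. A second greedy procedure prevents the new atoms from creating resonances. On the resonant set, the difference of the two exponents agrees with the Fourier transform of a signed measure of very small total variation. This last step avoids a loss exponential in the dimension. Appendix~\ref{app:upper} carries out the argument.

\section{The arithmetic obstruction}\label{sec:lower}
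\begin{proposition}[Rigid digit measures]\label{prop:rigid}
Let $k\geq2$ and $1\leq p,q,d'\leq2k$ be integers with $d'\leq d$ and $\binom{q+d'}q^p>2k$. Put $b\coloneqq(16k)^4$. There are a set $\cY\subset\Z^d\setminus\{0\}$ of $2k$ points and a finite set $\Omega\subset b^{-p}\Z^d$ with
\begin{equation}\label{eq:rigid-size}
 100k\sum_{y\in\cY}|y|^2\leq\Bigl(\frac{b^p}{4pq}\Bigr)^2,\qquad
 \max_{t\in\Omega}|t|\leq\frac{4pq}b,
\end{equation}
and with the following properties. Fix $0\leq w\leq(b/(4pq))^2$. For $\cZ\subset\cY$, let $\lambda_\cZ\coloneqq\ID(wI_d,100k\sum_{y\in\cZ}\delta_y)$. Say that an infinitely divisible law $\lambda'$ \emph{imitates} $\cZ$ if
\[
 \max_{t\in\Omega}\bigl||\widehat{\lambda'}(t)|-|\widehat{\lambda_\cZ}(t)|\bigr|\leq b^{-15pq}.
\]
\begin{enumerate}
\item[(i)] No law in $\cS_k$ imitates $\cY$.
\item[(ii)] Let $N^*$ be a L\'evy measure and let $N_1,N_2$ be positive measures of mass at most $k$. If laws with L\'evy measures $N^*+N_1$ and $N^*+N_2$ imitate $\cZ_1$ and $\cZ_2$, then $\cZ_1=\cZ_2$.
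\end{enumerate}
\end{proposition}
\paragraph{Proof idea.}
The points of $\cY$ have $p$ small digits in base $b$, so the frequencies that read these digits are resonant. From them we build trigonometric polynomials that single out each point. Any imitating law must nearly reproduce their Gram matrix, which has rank $2k$. Atoms contribute rank at most $k$, and fourth moments show that a measure of mass $k$ cannot supply the rest. See Appendix~\ref{app:rigid}.

Placing these measures at separated scales gives a law that is extremal for all $k$ at once.

\begin{proposition}[One extremal law]\label{prop:single}
There is $\lambda\in\cI_{1,0}$ such that $W_1(\lambda,\lambda')\geq\exp(-C\log^2k)$ for every $k\geq2$ and every $\lambda'\in\cS_k$.
\end{proposition}
Appendix~\ref{app:single} gives the construction.

\section{All infinitely divisible laws on polyhedra}\label{sec:polyhedra}
The normalization in $\cI_{d,v}$ is needed because $W_1$ has the dimension of a length. For an affine-invariant distance, no hypothesis is required.

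\begin{theorem}[Uniform approximation without normalization]\label{thm:polyhedra}
Let $0<\eps\leq1/(10d)$. For every infinitely divisible law $\lambda$ on $\R^d$ there is $\lambda'\in\cS_k$, with
\[
 k\leq\exp\bigl(C\sqrt{\log(2d)\log(1/\eps)}\bigr),
\]
such that $|\lambda(P)-\lambda'(P)|\leq\eps$ for every intersection $P$ of at most $1/\eps$ closed half-spaces. Conversely, an integer $k\geq2$ that works for all $\lambda$, even for single half-spaces, is at least $\exp\bigl(c\sqrt{\log(2d)\log(1/\eps)}\bigr)$.
\end{theorem}
\paragraph{Proof idea.}
We choose coordinates in which each coordinate of $\lambda$ has concentration at least $\eps^3$ at scale one, while all thin slabs have probability at most $\eps^3$. Arak's inequality writes most jumps in terms of a few integers and a bounded remainder. We then apply Theorem~\ref{thm:remesh} in these new variables. See Appendix~\ref{app:polyhedra}.

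\section{Conclusions and extensions}
The loss of Gaussian smoothing does not limit the order of remeshing, provided the individually simulated jumps are selected by their arithmetic position. It does limit the rate, to $k^{-\Theta(\log k)}$ on the line.

The upper bound extends to skeletons. Let $X$ be a L\'evy process whose law at time one is in $\cI_{d,0}$. Apply Theorem~\ref{thm:main} to $X_{1/n}$ with accuracy $\eps/n$, and couple the increments independently. This gives a L\'evy process $X'$ with $\E\max_{j\leq n}|X_{j/n}-X'_{j/n}|\leq\eps$ and cost $\exp(C\sqrt{\log(2d)\log(n/\eps)})$ per step.

Our results concern the size of the approximation and not the work needed to find it. The construction searches over all frequencies in a ball, and we do not claim that this search is efficient. We have not determined the constants in the exponent.

\appendix
\numberwithin{theorem}{section}
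\numberwithin{equation}{section}

\section{Proof of Theorem~\ref{thm:remesh}}\label{app:upper}
Set
\[
 T\coloneqq\Lambda^2,\qquad J\coloneqq\Lambda^3,\qquad B\coloneqq\Lambda^8,\qquad\eta\coloneqq\Lambda^{-5}.
\]
We repeatedly use $n,\ell\leq\Lambda\leq e^\ell$. For a positive measure $M$, define
\[
 \rho_M(t)\coloneqq\Bigl(\int\tor{t\cdot y}^2M(\dd y)\Bigr)^{1/2}.
\]
This function is even and subadditive. Since $1-\cos(2\pi x)\geq8\tor x^2$,
\begin{equation}\label{eq:decay}
 \operatorname{Re}\Psi_M(t)\leq-8\rho_M(t)^2.
\end{equation}

\subsection{Selecting the retained jumps}
\begin{lemma}[A short signed sum]\label{lem:short}
If $t_1,\ldots,t_J\in\R^n$ have length at most $T$, there is a nonzero $a\in\{-1,0,1\}^J$ with $|\sum_ja_jt_j|<e^{-8\ell}$.
\end{lemma}
\begin{proof}
Otherwise the $2^J$ subset sums are $e^{-8\ell}$-separated in the ball of radius $\Lambda^5$. Comparing volumes gives
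$2^{\Lambda^3}\leq(1+2\Lambda^5e^{8\ell})^n\leq e^{14\ell n}\leq e^{14\Lambda^2}$, which is false.
\end{proof}

\begin{lemma}[Uniform resonance]\label{lem:trim}
There is a Borel set $S\subset\supp N\setminus\{0\}$ with $N(S^c)\leq4\Lambda^{35}$ such that $\tor{t\cdot y}\leq\eta$ for all $y\in S$ and all $t$ in
\[
 \cR\coloneqq\{t\in\R^n:|t|\leq T,\ \rho_{N|_S}(t)\leq B\}.
\]
\end{lemma}
\begin{proof}
Start with $S_0\coloneqq\supp N\setminus\{0\}$. Suppose that there are $t_j\in\R^n$ and $y_j\in S_{j-1}$ with
\[
 |t_j|\leq T,\qquad\rho_{N|_{S_{j-1}}}(t_j)\leq B,\qquad\tor{t_j\cdot y_j}>\eta.
\]
Then set $S_j\coloneqq\{y\in S_{j-1}:\tor{t_j\cdot y}\leq\eta/(2J)\}$. If there is no such pair, stop with $S\coloneqq S_{j-1}$. By Chebyshev's inequality, each step removes mass at most $B^2(2J/\eta)^2=4\Lambda^{32}$.

It remains to show that fewer than $J$ steps occur. Otherwise let $w=\sum_ia_it_i$ be given by Lemma~\ref{lem:short}, and let $j$ be the \emph{largest} index with $a_j\neq0$. Since $y_j\in S_i$ for $i<j$,
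\[
 \tor{w\cdot y_j}\geq\eta-J\frac\eta{2J}=\frac\eta2.
\]
As $|y_j|\leq\sqrt n\,e^\ell\leq e^{2\ell}$, this gives $|w|\geq\frac12e^{-7\ell}\geq e^{-8\ell}$, a contradiction.
\end{proof}

\subsection{The space of phases}
Fix $S$ and $\cR$ as above, and write $M\coloneqq N|_S$. For $t\in\cR$ and $y\in S$, let $f_t(y)$ be the representative of $t\cdot y$ modulo one in $[-\eta,\eta]$. Then
\begin{equation}\label{eq:phase}
 |f_t(y)|\leq\eta_y\coloneqq\min\{\eta,T|y|\}.
\end{equation}
Let $\mathcal E$ be the real vector space of functions on $S$ spanned by the coordinates and by all $f_t$, $t\in\cR$.

\begin{lemma}[Rank bound]\label{lem:rank}
The dimension of $\mathcal E$ is at most $r$.
\end{lemma}
\begin{proof}
Suppose that $f_{t_1},\ldots,f_{t_s}$ are independent modulo the linear functions on $S$, and first assume $s\leq\Lambda^3$. The sums $\sum_ja_jt_j$ with $a\in\{0,\ldots,\Lambda-1\}^s$ lie in $[-\Lambda^6,\Lambda^6]^n$. Partition this cube into boxes whose $i$th side is at most $1/(2nR_i)$. At most $\prod_i\lceil4n\Lambda^6R_i\rceil\leq\Lambda^{8n}\prod_iR_i$ boxes are needed.

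Suppose that two coefficient vectors give sums in the same box. Their difference $a\neq0$ gives $w=\sum_ja_jt_j$ with $|w\cdot y|\leq\frac12$ on $S$. Also $|\sum_ja_jf_{t_j}|\leq s\Lambda\eta\leq1/\Lambda$. The two functions $w\cdot y$ and $\sum_ja_jf_{t_j}(y)$ differ by an integer at each point, so they coincide. This contradicts independence. Therefore $\Lambda^s\leq\Lambda^{8n}\prod_iR_i$, that is,
\[
 s\leq8n+\frac1u\sum_i\log R_i.
\]
The right side is at most $8\Lambda+\Lambda^2<\Lambda^3$. Thus no independent family has size $\Lambda^3$, and the restriction on $s$ can be dropped. Adding the $n$ coordinates proves the lemma.
\end{proof}

\subsection{Choosing the atoms}
Let $\mathcal P$ be the space of functions on $S$ that are polynomials of degree at most $m$ in elements of $\mathcal E$ and are $M$-integrable. Its dimension is at most $\binom{m+r}m$. It contains the polynomials in (ii). For $t\in\cR$ it contains $f_t^j$, $2\leq j\leq m$, by \eqref{eq:phase}. It also contains $f_t(y)-t\cdot y$, which is bounded and vanishes for $|y|<1/(2T)$.

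We use the Richter--Tchakaloff theorem \cite{Richter,BT}: given a finite positive measure on $S$ and $D$ integrable real functions, some positive measure with at most $D$ atoms in $S$ gives the same integrals. It applies to the possibly infinite measure $M$ after multiplying the measure and dividing the functions by $|y|^2$.

\begin{lemma}[Quadrature without new resonances]\label{lem:atoms}
There is a positive measure $N'$ on $S$, supported on at most $2J\binom{m+r}m$ points, that agrees with $M$ on $\mathcal P$ and satisfies
\[
 \rho_{N'}(t)^2\geq\Lambda^5\qquad\text{for }|t|\leq T,\ t\notin\cR.
\]
\end{lemma}
\begin{proof}
Let $N_0$ be a quadrature of $M$ on $\mathcal P$. At step $j\geq1$, suppose that some $t_j$ satisfies
\[
 |t_j|\leq T,\qquad\rho_M(t_j)>B,\qquad\rho_{N_i}(t_j)\leq\Lambda^4\quad(0\leq i<j).
\]
Let $N_j$ be a quadrature of $M$ on $\mathcal P$ and on the additional function $\tor{t_j\cdot y}^2$. Then $\rho_{N_j}(t_j)>B$. If there is no such $t_j$, stop. Each $N_j$ has at most $2\binom{m+r}m$ atoms.

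If $J$ steps occurred, take $w=\sum_ja_jt_j$ from Lemma~\ref{lem:short}, and let $i$ be the \emph{smallest} index with $a_i\neq0$. Subadditivity gives $\rho_{N_i}(w)\geq B-J\Lambda^4\geq1$. On the other hand, $N_i$ has the same second moment as $M$, so $\rho_{N_i}(w)\leq|w|e^{\ell/2}<1$. Hence the procedure produces at most $J$ measures, including $N_0$. Let $N'$ be their average. If $|t|\leq T$ and $t\notin\cR$, the stopping rule gives $\rho_{N_i}(t)>\Lambda^4$ for some $i$. Thus $\rho_{N'}(t)^2\geq\Lambda^8/J=\Lambda^5$.
\end{proof}
Lemmas~\ref{lem:trim} and~\ref{lem:atoms} prove (i) and (ii).

\subsection{From moments to total variation}
For $t\in\cR$ we have $e^{2\pi it\cdot y}=e^{2\pi if_t(y)}$ on $S$. Expanding the exponential and using the agreement on $\mathcal P$ gives
\begin{equation}\label{eq:difference}
 \Psi_{N'}(t)-\Psi_M(t)=\int_S\sum_{j>m}\frac{(2\pi if_t(y))^j}{j!}\,(N'-M)(\dd y).
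\end{equation}
The one-periodic triangle wave
\[
 \tau(x)\coloneqq\frac2{\pi^2}\sum_{l\geq0}\frac{(-1)^l}{(2l+1)^2}\sin\bigl(2\pi(2l+1)x\bigr)
\]
equals $x$ for $|x|\leq\frac14$. For $y\in S$, put $q_y\coloneqq\lfloor1/(4\eta_y)\rfloor\geq1/(8\eta_y)$ and define the signed measure
\[
 \beta_y\coloneqq\frac2{\pi q_y}\sum_{l\geq0}\frac{(-1)^l}{(2l+1)^2}
 \bigl(\delta_{(2l+1)q_yy}-\delta_{-(2l+1)q_yy}\bigr).
\]
Then $\tv{\beta_y}=\pi/(2q_y)\leq4\pi\eta_y$. Since $q_y$ is an integer and $|q_yf_t(y)|\leq\frac14$,
\[
 \widehat{\beta_y}(t)=\frac{2\pi i}{q_y}\,\tau(q_y\,t\cdot y)=2\pi if_t(y),\qquad t\in\cR.
\]
Hence \eqref{eq:difference} equals $\widehat\sigma(t)$ on $\cR$, where
\[
 \sigma\coloneqq\int_S\sum_{j>m}\frac{\beta_y^{*j}}{j!}\,(N'-M)(\dd y).
\]
We have $\eta_y^{m+1}\leq\eta^{m-1}T^2|y|^2$ and $\eta^{m-1}\leq\Lambda^{-5}e^{-5\ell}$. Therefore the integral converges, and
\[
 \tv\sigma\leq e^{4\pi}\eta^{m-1}T^2\int|y|^2(N'+M)(\dd y)
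 \leq2e^{4\pi}\Lambda^{-1}e^{-4\ell}\leq e^{-3\ell}.
\]
The convolution exponential $e^{*\sigma}$ thus satisfies $\tv{e^{*\sigma}-\delta_0}\leq2e^{-3\ell}$.

Let $\mu\coloneqq\ID(I_n,M)$, $\mu'\coloneqq\ID(I_n,N')$, and $\omega\coloneqq\mu'-\mu*e^{*\sigma}$. Then
\[
 \widehat\omega(t)=e^{-2\pi^2|t|^2}\bigl(e^{\Psi_{N'}(t)}-e^{\Psi_M(t)+\widehat\sigma(t)}\bigr).
\]
This vanishes on $\cR$. At the other points with $|t|\leq T$, both $|e^{\Psi_M}|$ and $|e^{\Psi_{N'}}|$ are at most $e^{-\Lambda^4}$, by \eqref{eq:decay} and Lemma~\ref{lem:atoms}. For $|t|>T$, the Gaussian factor is at most $e^{-\Lambda^4-\pi|t|^2}$. So $|\widehat\omega(t)|\leq3e^{-\Lambda^4-\pi|t|^2}$ everywhere, and $\omega$ has a density bounded by $3e^{-\Lambda^4}$.

By Chebyshev's inequality, each of $\mu,\mu'$ gives mass at most $(n+e^\ell)e^{-4\ell}\leq2e^{-3\ell}$ to the complement of $[-e^{2\ell},e^{2\ell}]^n$. This cube has volume at most $e^{3\Lambda^2}$. Splitting a Borel set along the cube yields
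\[
 d_{\mathrm{TV}}(\mu,\mu')\leq3e^{-\Lambda^4+3\Lambda^2}+2e^{-3\ell}+2e^{-3\ell}\leq e^{-\ell}.
\]
This proves (iii).\qed

\section{Proofs for the digit measures}\label{app:lower}
\subsection{Proof of Proposition~\ref{prop:rigid}}\label{app:rigid}
\paragraph{Points and frequencies.}
Let $\mathcal B\coloneqq\{\beta\in\N_0^{d'}:\sum_i\beta_i\leq q\}$, viewed inside $\Z^d$. It has $\binom{q+d'}q\leq(d'+1)^q\leq b^q$ elements. For $a=(a_0,\ldots,a_{p-1})\in\mathcal B^p$, put $y_a\coloneqq\sum_{l<p}b^la_l$. These points are distinct and satisfy $|y_a|\leq2qb^{p-1}$. Let $\cY$ consist of any $2k$ nonzero ones. Let $\Omega$ be the set of sums of at most $4pq$ vectors of the form $\pm b^{-l-1}e_i$, with $l<p$ and $i\leq d'$, where $e_i$ is the $i$th basis vector.

Modulo one,
\begin{equation}\label{eq:digit}
 b^{-l-1}e_i\cdot y_a\equiv\frac{a_{l,i}+\theta_{l,i}(a)}b,\qquad
 \theta_{l,i}(a)\coloneqq\sum_{j<l}a_{j,i}b^{j-l}\in[0,1).
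\end{equation}
Hence $\tor{t\cdot y_a}\leq8pq^2/b$ for $t\in\Omega$. Since $p,q\leq2k$, our choice of $b$ gives
\[
 2\pi^2\cdot200k^2\Bigl(\frac{8pq^2}b\Bigr)^2\leq1.
\]
This proves \eqref{eq:rigid-size}. With \eqref{eq:modulus} and $1-\cos(2\pi x)\leq2\pi^2\tor x^2$, it also gives
\begin{equation}\label{eq:large}
 |\widehat{\lambda_\cZ}(t)|\geq e^{-2\pi^2-1}\geq e^{-21},\qquad t\in\Omega,\ \cZ\subset\cY.
\end{equation}

\paragraph{Interpolation.}
Fix $a\in\mathcal B^p$ and $l<p$. For $i\leq d'$ and $0\leq j\leq q$, set $z_{i,j}\coloneqq\cos\bigl(2\pi(j+\theta_{l,i}(a))/b\bigr)$. The product formula for a difference of cosines gives $|z_{i,j}-z_{i,j'}|\geq2\sin^2(\pi/b)\geq8/b^2$ for $j\neq j'$. With $\beta\coloneqq a_l$, define
\[
 P_{a,l}(x)\coloneqq\sum_{\substack{\gamma\in\mathcal B\\\gamma\geq\beta}}\ \prod_{i=1}^{d'}
 \frac{\prod_{0\leq j<\gamma_i}(x_i-z_{i,j})}{\prod_{0\leq j\leq\gamma_i,\,j\neq\beta_i}(z_{i,\beta_i}-z_{i,j})},
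\]
where the order is coordinatewise. This polynomial has degree at most $q$. At the node $x=(z_{i,\alpha_i})_i$, $\alpha\in\mathcal B$, only the terms with $\beta\leq\gamma\leq\alpha$ survive, and all such $\gamma$ belong to $\mathcal B$. The sum therefore factors over $i$. By Newton's interpolation formula, the $i$th factor is one if $\alpha_i=\beta_i$ and zero otherwise.

Define the even real trigonometric polynomial
\[
 Q_a(y)\coloneqq\prod_{l<p}P_{a,l}\Bigl(\bigl(\cos(2\pi b^{-l-1}y_i)\bigr)_{i\leq d'}\Bigr).
\]
By \eqref{eq:digit}, $Q_a(y_a)=1$. If $a'\in\mathcal B^p$ differs from $a$, let $l$ be the first index with $a'_l\neq a_l$. Then $\theta_{l,i}(a')=\theta_{l,i}(a)$ for all $i$, so the $l$th factor vanishes at $y_{a'}$. Thus $Q_a(y_{a'})=0$. From now on $a,a'$ index points of $\cY$. In particular $Q_a(0)=0$, and evenness gives $Q_a(y)=O(|y|^2)$.

The sum of the absolute Fourier coefficients is submultiplicative. For each factor of $Q_a$ it is at most $b^q(2\cdot b^2/8)^q\leq b^{3q}$. Consequently each of the functions $F=Q_aQ_{a'}$ and $F=Q_a^4$ has the form
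\[
 F(y)=\sum_{t\in\Omega}c_t\cos(2\pi t\cdot y),\qquad\sum_t|c_t|\leq b^{12pq}.
\]
Since $F(y)=O(|y|^4)$, we have $\sum_tc_t=0$ and $\sum_tc_t\,tt^\top=0$. By \eqref{eq:modulus}, every infinitely divisible law $\lambda'$ with L\'evy measure $N'$ satisfies
\begin{equation}\label{eq:recover}
 \int F\dd N'=\sum_{t\in\Omega}c_t\log|\widehat{\lambda'}(t)|,
\end{equation}
whatever its drift and Gaussian covariance.

\paragraph{The Gram matrix.}
Suppose that $\lambda'$ imitates $\cZ$. By \eqref{eq:large}, the logarithms of the two moduli differ by at most $2e^{21}b^{-15pq}$ on $\Omega$. Applying \eqref{eq:recover} to both laws gives
\begin{equation}\label{eq:gram}
 \Bigl|\int F\dd N'-100k\sum_{y\in\cZ}F(y)\Bigr|\leq2e^{21}b^{-3}\leq\frac1{2k}.
\end{equation}
In particular $\int Q_a^4\dd N'\leq101k$. By Cauchy--Schwarz, every positive measure $N''\leq N'$ of mass at most $k$ satisfies
\begin{equation}\label{eq:free}
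 \int Q_a^2\dd N''\leq11k.
\end{equation}

For (i), take $\cZ=\cY$. By \eqref{eq:gram}, the $2k\times2k$ matrix $G\coloneqq(\int Q_aQ_{a'}\dd N')$ satisfies $G\succeq99kI$. If $N'$ has cost at most $k$, then $G=G_1+G_2$ with both terms positive semidefinite, $\operatorname{rank}G_1\leq k$, and $\operatorname{tr}G_2\leq22k^2$ by \eqref{eq:free}. The kernel of $G_1$ has dimension at least $k$, and the quadratic forms of $G_2$ and $G$ agree on it. Hence $\operatorname{tr}G_2\geq99k^2$, a contradiction.

For (ii), let $N'=N^*+N_j$. If $y_a\notin\cZ_j$, then \eqref{eq:gram} gives $\int Q_a^2\dd N^*\leq1$. If $y_a\in\cZ_j$, then \eqref{eq:gram} and \eqref{eq:free} give $\int Q_a^2\dd N^*\geq88k$. Thus $N^*$ determines $\cZ_j$.\qed

\subsection{Proof of Proposition~\ref{prop:single}}\label{app:single}
For $j\geq1$, apply Proposition~\ref{prop:rigid} with $d=d'=q=1$, $w=0$, $k_j\coloneqq2^{2^j}$, and $p_j\coloneqq2^j+2$. Let $b_j$ and $\Omega_j$ be the base and the frequency set. Let $X_j$ be independent with the corresponding laws $\lambda_\cY$, so that $\E X_j^2\leq b_j^{2p_j}$. Put
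\[
 h_0\coloneqq1,\qquad h_j\coloneqq h_{j-1}b_j^{-20p_j},\qquad X\coloneqq\sum_{j\geq1}h_jX_j.
\]
The series converges in $L^2$ and has variance at most one, so the law $\lambda$ of $X$ belongs to $\cI_{1,0}$.

For $i<j$, the ratio $h_i/h_j$ is an integer multiple of $b_j^{p_j}$. Hence the Fourier transforms of $h_j^{-1}\sum_{i\leq j}h_iX_i$ and of $X_j$ have the same modulus on $\Omega_j$. Since $2\pi|t|\leq1$ on $\Omega_j$, the first of these laws is at $W_1$-distance at least $b_j^{-15p_j}$ from $\cS_{k_j}$. Also,
\[
 \E\Bigl|\sum_{i>j}h_iX_i\Bigr|\leq\sum_{i>j}h_{i-1}b_i^{-19p_i}\leq2h_jb_j^{-19p_j}.
\]
The class $\cS_{k_j}$ is invariant under dilation. Its distance from $\lambda$ is therefore at least $h_jb_j^{-16p_j}\geq h_j^2\geq\exp(-C4^j)$. Given $k\geq2$, the least $j$ with $k\leq k_j$ has $k_j\leq k^2$, so $4^j\lesssim\log^2k$. Since $\cS_k\subset\cS_{k_j}$, the result follows.\qed

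\section{Proofs of the Wasserstein bounds}\label{app:main}
\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main-proof}
\paragraph{Upper bound.}
Let $\lambda\in\cI_{d,v}$ have L\'evy measure $N$. We keep the jumps with $|y|>1$, whose mass is at most one. Put $s\coloneqq\max\{v,\eps^4\}$, so that $\log(1/s)\leq4H$. Dilate the restriction of $N$ to the unit ball by $s^{-1/2}$, and apply Theorem~\ref{thm:remesh} with
\[
 n=d,\qquad R_i=s^{-1/2},\qquad\Lambda=\lceil1000e^{2\kappa}\rceil,\qquad\ell=\max\{6L,u\}.
\]
Lemma~\ref{lem:kappa} verifies the hypotheses and gives $\kappa\leq u\leq C\kappa$. Hence $m\leq10L/\kappa$ and $r\leq10d(1+H/\kappa)$, so
\[
 \log\binom{m+r}m\leq\Phi(m,r)\leq10\kappa.
\]
Undo the dilation, keeping the names $S$ and $N'$. Write $\lambda=\ID(0,N|_S)*\zeta$ and set $\lambda'\coloneqq\ID(0,N')*\zeta$. The L\'evy measure $N'+N|_{S^c}$ of $\lambda'$ has cost at most $e^{C\kappa}$.

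The laws $\ID(sI_d,N|_S)$ and $\ID(sI_d,N')$ are within $\eps^6$ in total variation and have second moments at most $1+d$. A maximal coupling and Cauchy--Schwarz bound their $W_1$-distance by $2\sqrt{1+d}\,\eps^3$. If $s=v$, then $\zeta$ contains the Gaussian factor of covariance $sI_d$, and both bounds pass to $\lambda,\lambda'$. Otherwise $s=\eps^4$, and removing the Gaussian from both laws adds at most $2\sqrt{ds}$. In either case,
\begin{equation}\label{eq:quarter}
 W_1(\lambda,\lambda')\leq2\sqrt{1+d}\,\eps^3+2\sqrt d\,\eps^2\leq\frac\eps4.
\end{equation}

\paragraph{Lower bound.}
Let $k\coloneqq\lfloor e^{\kappa/2000}\rfloor$. We show that $K>k$, and may assume $k\geq2$. Put
\[
 p_0\coloneqq1+\Bigl\lfloor\frac H\kappa\Bigr\rfloor,\qquad q_0\coloneqq\Bigl\lceil\frac L{p_0\kappa}\Bigr\rceil.
\]
Then $L/\kappa\leq p_0q_0\leq3L/\kappa$ and $p_0\geq\frac12(1+H/\kappa)$. Lemma~\ref{lem:kappa} and \eqref{eq:kappa} give
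\[
 3p_0\log\binom{q_0+d}{q_0}\geq\Phi(p_0q_0,p_0d)\geq\frac\kappa2.
\]
Hence $\binom{q_0+d}{q_0}^{p_0}\geq e^{\kappa/6}>k^2\geq2k$. Let $p,q,d'$ be the minima of $p_0,q_0,d$ with $2k$. The inequality $\binom{q+d'}q^p>2k$ persists, because it holds whenever one of the three parameters equals $2k$. So Proposition~\ref{prop:rigid} applies. Its base satisfies $\log b\leq20\log k\leq\kappa/100$, whence
\begin{equation}\label{eq:parameters}
 vb^{2(p-1)}\leq ve^H\leq1,\qquad b^{-16pq}\geq\eps^{1/2}.
\end{equation}

Put $R\coloneqq b^p/(4pq)$ and $w\coloneqq vR^2$. This value of $w$ is allowed by \eqref{eq:parameters}. Let $\widetilde\lambda_\cZ$ be the image of $\lambda_\cZ$ under $x\mapsto x/R$. By \eqref{eq:rigid-size}, it belongs to $\cI_{d,v}$, and the frequencies in $R\Omega$ have length at most $b^{p-1}$. If $\lambda'$ is infinitely divisible and $W_1(\widetilde\lambda_\cZ,\lambda')\leq\eps$, the two Fourier transforms differ on $R\Omega$ by at most
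\[
 2\pi b^{p-1}\eps\leq b^{-15pq}.
\]
The dilation of $\lambda'$ by $R$ then imitates $\cZ$. For $\cZ=\cY$, Proposition~\ref{prop:rigid}(i) excludes $\lambda'\in\cS_k$.\qed

\subsection{Proof of Theorem~\ref{thm:bits}}\label{app:bits}
Take $k$ as in the lower bound above. By Proposition~\ref{prop:rigid}(ii), the $2^{2k}$ laws $\widetilde\lambda_\cZ$ require distinct members of the list. Thus $K^{\mathrm{bit}}>k$.

For the upper bound, write the atomic measure constructed above as
\[
 N'=\sum_{j=1}^k\gamma_jr_j^{-2}\delta_{r_j\theta_j},\qquad
 \gamma_j\in[0,1],\quad r_j\in(0,1],\quad|\theta_j|=1,
\]
where $k\leq e^{C\kappa}$ does not depend on $\lambda$. Round each parameter to a fixed $\delta$-net, with $\delta\coloneqq\eps^6/k$, and call the result $N''$. There are at most $(3/\delta)^{(d+2)k}$ outcomes. By Lemma~\ref{lem:kappa}, the logarithm of this number is at most $e^{C\kappa}$.

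The compensated generator of $N'$ is
\[
 \mathcal L'f(x)=\sum_{j=1}^k\gamma_j\int_0^1(1-a)\,\theta_j^\top\nabla^2f(x+ar_j\theta_j)\,\theta_j\dd a,
\]
and $\mathcal L''$ is defined in the same way. Let $s\coloneqq\eps^4$, let $g$ be one-Lipschitz, and let $g_z(x)\coloneqq\E g(x+X_z)$, where $X_z$ has law $\ID(sI_d,(1-z)N'+zN'')$. Interpolation of the exponents \cite{HPS,Autran} gives
\[
 g_1(0)-g_0(0)=\int_0^1(\mathcal L''-\mathcal L')g_z(0)\dd z.
\]
Gaussian smoothing bounds the multilinear norms of the second and third derivatives of $g_z$ by $1/s$. The integrand is therefore at most $2k\delta/s$ in absolute value. Removing the Gaussian, we obtain
\[
 W_1\bigl(\ID(0,N'),\ID(0,N'')\bigr)\leq2\eps^2+2\sqrt d\,\eps^2\leq\frac\eps2.
\]
Together with \eqref{eq:quarter}, this proves the upper bound.\qed

\section{Proof of Theorem~\ref{thm:polyhedra}}\label{app:polyhedra}
In this appendix $\kappa\coloneqq\kappa(d,0,\eps)\asymp\sqrt{L\log(2d)}$, so $H=L$.

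\subsection{Two concentration inequalities}
For a real random variable $\xi$, put $Q(\xi)\coloneqq\sup_x\Prob(x\leq\xi\leq x+1)$. Adding an independent variable cannot increase $Q$. We use two published results. First, if $\xi$ is infinitely divisible with L\'evy measure $\nu$, Le Cam's inequality \cite[Chapter~III]{Petrov} states that
\begin{equation}\label{eq:lecam}
 Q(\xi)\leq C\Bigl(\int(1\wedge y^2)\,\nu(\dd y)\Bigr)^{-1/2}.
\end{equation}
Second, for $s,M\in\N$, let $\mathcal K_{s,M}$ consist of the sets $\{h\cdot z:z\in\Z^s\cap U\}$, where $h\in\R^s$ and $U$ is a symmetric convex set with at most $M$ integer points. Let $\xi$ be compound Poisson with finite L\'evy measure $\nu$, and put $\beta\coloneqq\inf_{A\in\mathcal K_{s,M}}\nu\{y:\operatorname{dist}(y,A)>1\}$. Arak's inequality (\cite[Chapter~II, Theorem~4.3]{AZ}; see also \cite[Theorem~1]{GEZ}) states that, with an absolute constant $c_0\geq1$,
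\begin{equation}\label{eq:arak}
 Q(\xi)\leq c_0^{s+1}\Bigl(\frac1{M\sqrt\beta}+\frac{(s+1)^{5s/2}}{\beta^{(s+1)/2}}\Bigr).
\end{equation}

\begin{lemma}[Integer coordinates]\label{lem:coordinates}
Let $\xi$ be infinitely divisible on $\R$, with L\'evy measure $\nu$ and $Q(\xi)\geq\eps^3$. There are an integer $0\leq s\leq2L/\kappa$, a vector $g\in\R^s$, and numbers $R_j\geq1$ with $\prod_{j\leq s}R_j\leq e^{CL}$ such that the following holds. Outside a set of $\nu$-mass at most $e^{C\kappa}$, every $y$ satisfies $|y-g\cdot z(y)|\leq1$ for a measurable choice of $z(y)\in\Z^s\cap\prod_j[-R_j,R_j]$. Moreover, $z(y)=0$ for $|y|\leq1$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:arak} to the compound Poisson factor with jumps $|y|>1$, taking $s=\lceil L/\kappa\rceil$ and $M=\lceil c_0^{s+1}e^{4L}\rceil$. If $\beta\geq c_0^2(s+1)^5e^{8\kappa}$, then $Q(\xi)\leq2e^{-4L}<\eps^3$, contrary to the hypothesis. By Lemma~\ref{lem:kappa}, $\log(s+1)\lesssim\kappa$. Hence some set $\{h\cdot z:z\in\Z^s\cap U\}$ in $\mathcal K_{s,M}$ is within distance one of all but $e^{C\kappa}$ of the mass.

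Pass to the span of $\Z^s\cap U$, with a basis of its lattice, and replace $U$ by the convex hull of its integer points. This can only decrease $s$. If $s=0$, we are done. Otherwise $U$ is a symmetric convex body. Let $R_1,\ldots,R_s$ be the successive minima of its polar body $U^\circ$, attained at independent vectors $w_1,\ldots,w_s\in\Z^s$. Then $R_j=\max_{z\in U}|w_j\cdot z|\geq1$. Minkowski's second theorem, Mahler's inequality, and Blichfeldt's principle \cite{GL} give, respectively,
\[
 \vol(U^\circ)\prod_jR_j\leq2^s,\qquad\vol(U)\vol(U^\circ)\geq\frac{4^s}{(s!)^2},\qquad\vol(U)\leq2^sM.
\]
Thus $\prod_jR_j\leq(s!)^2M\leq e^{CL}$. Finally, $h\cdot z$ is a linear function of the integers $w_j\cdot z\in[-R_j,R_j]$, which we take as the coordinates.
\end{proof}

\subsection{The upper bound}
The class of polyhedra is translation invariant, so a common convolution factor does not increase the error. We keep the jumps outside a ball large enough for them to have mass at most one. It then suffices to treat $\lambda=\ID(V,N)$ with $N$ of bounded support. Let $X$ have law $\lambda$, and assume first that $V$ is positive definite.

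\paragraph{Choice of coordinates.}
The set $\mathcal T\coloneqq\{\theta\in\R^d:Q(\theta\cdot X)\geq\eps^3\}$ is bounded and contains a neighbourhood of zero. Choose $d$ of its elements whose absolute determinant is at least half the supremum. Linear isomorphisms preserve cost and polyhedra, so we may assume that these are the coordinate functionals. Then $Q(X_i)\geq\eps^3$ for each $i$, and Cramer's rule gives $\mathcal T\subset[-2,2]^d$.

It is enough to construct a coupling with
\begin{equation}\label{eq:coupling}
 \Prob\Bigl(|X-X'|_\infty>\frac1{6d}\Bigr)\leq\eps^3.
\end{equation}
Indeed, write $P=\bigcap_j\{x:\theta_j\cdot x\leq c_j\}$ with $|\theta_j|_\infty=3$, so that $\theta_j\notin\mathcal T$. Outside the event in \eqref{eq:coupling}, if exactly one of $X,X'$ lies in $P$, then $|\theta_j\cdot X-c_j|\leq\frac12$ for some $j$. The error on $P$ is thus at most $\eps^3+\eps^{-1}\eps^3\leq\eps$.

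\paragraph{Lifting and remeshing.}
Apply Lemma~\ref{lem:coordinates} to each $X_i$. We keep the jumps that are exceptional in some coordinate, whose mass is at most $de^{C\kappa}$. Every other jump can be written as
\[
 y=\Pi z(y)+x(y),\qquad z(y)\in\Z^{n-d},\quad|x(y)|_\infty\leq1,
\]
where $\Pi$ is a fixed linear map and $n\leq3dL/\kappa$. Let $\Theta\coloneqq100dL$, and let $\widetilde N$ be the image of these jumps under $y\mapsto\Theta(z(y),x(y))\in\R^n$.

The measure $\widetilde N$ is carried by a box whose half-sides lie in $[1,e^{CL}]$. Their product is at most $\Theta^ne^{CdL}\leq e^{C'dL}$, because $\log\Theta\lesssim\kappa$. When $|y_i|\leq1$, the integers attached to coordinate $i$ vanish and $x_i(y)=y_i$. Hence \eqref{eq:lecam} shows that $\widetilde N$ has second moment at most $e^{CL}$ and that the $z$-coordinates are integrable. We can therefore apply Theorem~\ref{thm:remesh} with $\Lambda=\lceil1000C_1e^{3\kappa}\rceil$ and $\ell=\max\{C_1L,u\}$, for a large absolute constant $C_1\geq4$. Here $m\lesssim L/\kappa$ and $r\lesssim dL/\kappa$. By \eqref{eq:kappa}, the retained mass and the number of atoms are at most $e^{C\kappa}$.

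Let $Z,Z'$ have laws $\ID(0,\widetilde N|_S)$ and $\ID(0,N')$. By (iii), they can be coupled with standard Gaussian vectors $G,G'$ so that $Z+G=Z'+G'$ with probability at least $1-\eps^4$. Consequently
\[
 \Prob(|Z-Z'|_\infty>16L)\leq\eps^4+4ne^{-32L^2}\leq\eps^3.
\]
Outside this event, $\Theta^{-1}|Z-Z'|_\infty\leq1/(6d)$. By (ii), the $z$-coordinates have the same compensator under both measures. The $z$-parts of $\Theta^{-1}Z$ and $\Theta^{-1}Z'$ therefore lie in the same coset of $\Z^{n-d}$, so they are equal outside that event.

Apply the map $(z,x)\mapsto\Theta^{-1}(\Pi z+x)$ to $Z$ and $Z'$. Then add to both the same independent centered vector carrying the Gaussian part and all retained jumps. This gives \eqref{eq:coupling}, with $X$ of law $\lambda$. The law of $X'$ belongs to $\cS_k$ with $k\leq e^{C\kappa}$. It is centered and, by (ii), has the covariance of $\lambda$.

\paragraph{Singular Gaussian covariance.}
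For general $V$, apply the result to $\lambda_j\coloneqq\ID(V+j^{-1}I_d,N)$. The approximations $\lambda'_j\in\cS_k$ have bounded second moments. Along a subsequence they converge weakly to an infinitely divisible law $\lambda'$, and their $k$ distinguished points converge in $\R^d\cup\{\infty\}$. Their L\'evy measures converge vaguely on $\R^d\setminus\{0\}$ \cite[Theorem~8.7]{Sato}. The limit measure has mass at most $k$ away from the limit points, so $\lambda'\in\cS_k$.

Let $P_a$ be obtained from $P$ by increasing each $c_j$ by $a>0$. The portmanteau theorem gives
\[
 \lambda(P)\leq\liminf_j\lambda_j(P_a)\leq\limsup_j\lambda'_j(P_a)+\eps\leq\lambda'(P_a)+\eps.
\]
Let $a\downarrow0$, and then exchange the roles of the two laws.

\subsection{The lower bound}
Take $k$, $p$, $q$, $b$, $R$, and $\lambda\coloneqq\widetilde\lambda_\cY$ from Appendix~\ref{app:main-proof}, with $v=0$. As there, we may assume $k\geq2$. The law $\lambda$ has second moment at most one. Suppose that $\lambda'\in\cS_k$ is within $\eps$ of it on all closed half-spaces. For $0<|t|\leq b^{p-1}$, project both laws onto $t/|t|$ and integrate by parts on $(-\eps^{-1/3},\eps^{-1/3}]$. The two masses outside this interval add up to at most $2\eps^{2/3}+2\eps$. Hence, by \eqref{eq:parameters},
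\[
 |\widehat\lambda(t)-\widehat{\lambda'}(t)|\leq4\eps+2\eps^{2/3}+4\pi|t|\eps^{2/3}\leq b^p\eps^{2/3}\leq b^{-15pq}.
\]
The dilation of $\lambda'$ by $R$ would imitate $\cY$, contradicting Proposition~\ref{prop:rigid}(i).\qed

\end{document}
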